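# On the falsification of contact pilot-wave models and the exact limit of gas transmittance

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

It has been proposed that the transmittance of a dilute gas can tell localized particles from extended wave functions. We show that the proposed measurement cannot, because both pictures give the same formula, and we replace it with a train of light pulses. If light acts on the gas only by meeting a particle, the transmittance is at least $1-u$, where $u$ is the mean number of particles exposed. This holds for any guidance law and any particle distribution. We prove that the exact quantum limit is $[(1-\kappa u)/(1+\kappa u)]^2$ for $\kappa u\le1$, where $\kappa$ is fixed by the transmission amplitude of one atom. A single free atom, in any initial state, approaches this limit. The gap between the two predictions can approach 100 percentage points. For opaque pulses we also find the exact minimum for any finite list of individual scattering probabilities, which is the optimal form of the quantum union bound. The test does not exclude the full de Broglie–Bohm theory, and we identify the assumption that this theory gives up.

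## 2. Introduction

Whether an experiment can exclude the pilot-wave interpretation [1,2] is still debated [3]. Ratajczak [4,5] proposed a test based on gas transmittance. For a closed system with absorption parameter $G$, he assigned the value $1-G$ to ball-like particles and values up to $e^{-G}$ to spread wave functions. The claimed gap is at most $1/e$. This paper corrects that comparison, constructs a valid test, and determines how strong that test can be.

Two earlier lines of work are closest to ours. The first is the ideal negative measurement of Leggett and Garg [6], with which Robens et al. [7] excluded classical trajectories of an atom in a driven lattice. Our classical assumption is of this kind. Extreme violations of such assumptions are known for engineered dynamics [8].

The second is the quantum union bound [9–12]. O'Donnell and Venkateswaran [12] proved that projective tests with total individual failure probability $u\le1$ are all passed with probability at least $[(1-u)/(1+u)]^2$. They also refined this bound by treating the first and last tests separately. Their tightness examples for these bounds concern the leading order at small $u$.

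We show that the whole curve is sharp, for partially transparent and dispersive atoms too, and that free flight suffices to approach it. We then determine exactly when their refined bound is attained, and improve it to the optimum in every other case.

### 2.1 Born rule

As in [4], call the illuminated region $V$ the visibility tunnel, and let each atom inside it scatter the light with probability $G$. Suppose the $N$ atoms are tiny balls with positions distributed according to $|\Psi|^2$. Averaging over the positions gives the transmittance

$$
TR=\int|\Psi|^2\prod_{j=1}^N\big(1-G\,1_V(x_j)\big)\,dx_1\cdots dx_N. \tag{1}
$$

For independent atoms this factorizes:

$$
TR=\prod_{j=1}^N\Big(1-G\int_V|\Psi_j|^2\Big). \tag{2}
$$

Eq. (2) is exactly the smeared gas formula of [4]. The curve attributed there to non-local wave functions is therefore also the pilot-wave prediction.

The value $1-G$ arises only if the number $N_V$ of balls in the tunnel is replaced by its mean, which is 1 in that example. But closing the system fixes $N$ and leaves $N_V$ free to fluctuate. At large spread $N_V$ becomes Poissonian, and the mean of $(1-G)^{N_V}$ is $e^{-G}$.

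Thus one pulse cannot tell whether $|\Psi|^2$ is a probability of *being* somewhere or of *interacting* there, and the measurement [13] cannot decide this either. What can be tested is whether light that meets no particle leaves the gas unchanged. That requires at least two pulses.

## 3. Smeared gas

We keep the geometric-optics model of [4] and write it for amplitudes. A pulse is instantaneous. It multiplies the branch of the wave function in which nothing is scattered by $\tau^{N_V}$, where $|\tau|<1$ and $G=1-|\tau|^2$. Opaque pulses have $\tau=0$, with $0^0=1$. A phase of $\tau$ describes dispersion.

Send $K$ pulses through tunnels $V_1,\dots,V_K$. Let $N_k$ be the number operator of the $k$-th tunnel at the time of its pulse, in the Heisenberg picture of the unilluminated gas. By purification we may take the state $\Psi$ to be pure. The transmittance is the probability that no pulse is scattered:

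$$
TR=\|\varphi_K\|^2,\qquad \varphi_k=\tau^{N_k}\varphi_{k-1},\qquad\varphi_0=\Psi .
$$

Define the *exposure* $u$, the coupling $\kappa$, and a function $T$ by

$$
u=\sum_{k=1}^K\langle\Psi,N_k\Psi\rangle,\qquad
\kappa=\frac{|1-\tau|^2}{1-|\tau|^2},\qquad
T(v)=\left(\frac{\max(1-v,0)}{1+v}\right)^2 .
$$

Our main result is that, for every $\tau$ and every $u>0$,

$$
\boxed{\ \inf TR=T(\kappa u).\ } \tag{3}
$$

*The infimum is over all gases, all dynamics, and all finite trains of exposure at most $u$. It is unchanged if the gas is one free atom in any prescribed state and the tunnels are periodic stripe patterns with a common period and a common random offset.*

The lower bound follows the argument of [12], with one scalar inequality added. For each integer $n\ge0$, the Cauchy–Schwarz inequality gives

$$
|1-\tau^n|^2\le|1-\tau|^2\,n\sum_{r=0}^{n-1}|\tau|^{2r}=\kappa n\,(1-|\tau|^{2n}).
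$$

Expanding in the eigenspaces of $N_k$ and using Cauchy–Schwarz again,

$$
|\langle\Psi,\varphi_{k-1}-\varphi_k\rangle|
\le\sqrt{\kappa\langle\Psi,N_k\Psi\rangle}\,\sqrt{\|\varphi_{k-1}\|^2-\|\varphi_k\|^2}.
$$

Summing over $k$ yields $1-\sqrt{TR}\le\sqrt{\kappa u(1-TR)}$, which rearranges to $TR\ge T(\kappa u)$. A random offset is covered by treating it as part of the system.

The next two subsections prove that the limit is approached.

### 3.1 Closed systems

First take one free atom spread uniformly over a ring of length 1, so that $\Psi=1$. Choose the time unit so that a flight of duration $t$ multiplies $e^{2\pi inx}$ by $e^{-2\pi in^2t}$. The exposure is then the sum of the tunnel widths. For the current unscattered wave $\varphi$, write

$$
a=\int\varphi,\qquad b=\int|\varphi|^2,\qquad D=b-|a|^2 .
$$

Free flight conserves all three quantities, and the final value of $b$ is $TR$.

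Equality in the Cauchy–Schwarz steps above requires $\varphi$ to have the same value throughout all the tunnels. We will use diffraction to create regions with the required value.

**Fractional revivals.** Divide the ring into $M$ equal cells and identify step functions with functions on $\mathbb Z_M$. The multiplier $e^{-2\pi in^2/M}$ has period $M$ in $n$. A flight of duration $1/M$ is therefore a linear combination of translations by whole cells. This is the fractional Talbot effect [14]. On $\mathbb Z_M$ the flight acts as the unitary $W_M$ that multiplies $e^{2\pi inx/M}$ by $e^{-2\pi in^2/M}$. It fixes constants and commutes with translations.

Call a train a *grid train* if, for some $M$, all its tunnels are unions of cells and all its flight times are multiples of $1/M$. Flights of duration 1 act trivially, so all flight times can be taken positive.

Let $q$ be an odd prime not dividing $M$. Label cell $j$ of the grid $Mq$ by $(x,y)=(j\bmod M,\ j\bmod q)$, and write frequencies as $n=qn_1+Mn_2$. Substitution shows that a flight of duration $\alpha/M+\beta/q$ acts as

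$$
W_M^{\alpha q^2}\otimes W_q^{\beta M^2}. \tag{4}
$$

Since $M$ and $q$ are coprime, every pair of powers of $W_M$ and $W_q$ is realized by a free flight.

**Creating a region of prescribed amplitude.** Fix $\lambda\in\mathbb C$ and $\delta,D_*>0$, and put

$$
p=\tfrac12\delta^2\exp\!\big[-(|\lambda|+1+\delta)^2/D_*\big]. \tag{5}
$$

We claim the following. *Suppose a grid train produces a wave with $D\ge D_*$. Then another grid train, with the same tunnel widths and a final free flight, produces a wave that has the same $a$ and $b$ and lies within $\delta$ of $\lambda$ on cells of total length at least $p$.*

To prove it, let the original train produce $\varphi=a+d$ on $\mathbb Z_M$. Choose a shift $\sigma_y\in\mathbb Z_M$ for each $y\in\mathbb Z_q$. Replace each tunnel $V$ by

$$
\{(x,y):x+\sigma_y\in V\},
$$

which has the same width. Replace each flight $W_M^\alpha$ by $W_M^\alpha\otimes1$, as Eq. (4) allows. By translation invariance, the new train produces $\varphi(x+\sigma_y)$, with the same $a$ and $b$.

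A final flight $1\otimes W_q$ turns this wave into $a+Z(x,y)$, where

$$
Z(x,y)=\sum_{y'\in\mathbb Z_q}W_q(y,y')\,d(x+\sigma_{y'}).
$$

The matrix $W_q$ is symmetric and circulant. The entries of $W_q$ and $W_q^2$ are quadratic Gauss sums divided by $q$, so they have modulus $q^{-1/2}$. Hence

$$
\sum_{y'}|W_q(y,y')|^2=1,\qquad
\Big|\sum_{y'}W_q(y,y')^2\Big|=|(W_q^2)(y,y)|=q^{-1/2}.
$$

Now draw the shifts independently and uniformly. The law of $Z$ does not depend on $(x,y)$. It is a sum of independent centered terms, each bounded by $q^{-1/2}\max|d|$, with

$$
\mathbb E|Z|^2=D,\qquad|\mathbb EZ^2|\le Dq^{-1/2}.
$$

By the Lindeberg central limit theorem, as $q\to\infty$ this law converges to the complex Gaussian with density $(\pi D)^{-1}e^{-|z|^2/D}$.

Since $|a|\le1$ and $D_*\le D\le1$, that Gaussian gives the disc $|a+z-\lambda|<\delta$ probability at least $2p$. For large $q$, the expected fraction of suitable cells therefore exceeds $p$. Some fixed choice of shifts achieves this fraction, which proves the claim.

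**Building the train.** Assume $\kappa u<1$, and set

$$
\Lambda=\frac2{1+\kappa u}>1,\qquad\lambda=\frac{\kappa\Lambda}{1-\tau}.
$$

Then $(1-\tau)\lambda=\kappa\Lambda$ and $G|\lambda|^2=\kappa\Lambda^2$. Begin with one pulse of small rational width $h$. It gives

$$
a_0=1-(1-\tau)h,\qquad b_0=1-Gh,\qquad D_0=|1-\tau|^2h(1-h)>0 .
$$

A pulse on $V$ subtracts $(1-\tau)\int_V\varphi$ from $a$ and $G\int_V|\varphi|^2$ from $b$. Suppose all further pulses fall where $|\varphi-\lambda|<\delta$. When their total width is $v/\kappa\le u$, we have

$$
|a-(a_0-\Lambda v)|\le2\delta u,\qquad
|b-(b_0-\Lambda^2v)|\le\delta(2|\lambda|+\delta)u. \tag{6}
$$

Without these errors, the value of $D$ would be

$$
D_0+\Lambda^2v(\kappa u-v)-2\Lambda vh\operatorname{Re}(1-\tau)
\ \ge\ D_0+\Lambda^2v(\kappa u-v-4h). \tag{7}
$$

Put $C=1+4/\kappa$, and take $h$ small enough that $2Ch<u$. Choose a rational $u_1$ between $u-2Ch$ and $u-Ch$. Expression (7) is at least $D_0$ for $0\le v\le\kappa u_1$. For all sufficiently small $\delta$, Eq. (6) then guarantees $D\ge D_0/2$ throughout this range.

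Take $D_*=D_0/2$ in Eq. (5), and split $u_1$ into finitely many rational widths, each at most $p$. For each width in turn, apply the claim and place the next pulse inside the region it supplies. Subdividing the cells makes any such rational width available.

Each application of the claim rewrites the earlier pulses but preserves their widths, $a$ and $b$. Eq. (6) therefore holds at every step. The result is one fixed finite train, with exposure $h+u_1\le u$.

Letting $\delta\to0$ and then $h\to0$, we obtain

$$
TR\to1-\Lambda^2\kappa u=\left(\frac{1-\kappa u}{1+\kappa u}\right)^2 .
$$

If $\kappa u\ge1$, we use smaller exposures tending to $1/\kappa$, and $TR\to0$.

### 3.2 Open systems

Neither the ring nor the uniform state is needed. Take $N$ non-interacting atoms of mass $\mu$ in free space, in any state $\Psi$. Repeat each tunnel of a grid train with spatial period $\ell$, and measure flight times in units of

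$$
t_0=\frac{\mu\ell^2}{\pi\hbar}.
$$

We show that

$$
\lim_{\ell\to0}TR=(TR_{\rm ring})^N. \tag{8}
$$

Let $x\in\mathbb R^N$ collect the coordinates across the stripes. The evolution of all other degrees of freedom commutes with the pulses and can be omitted. For bounded $f$ with period 1 in each variable, put $J_\ell f(x)=\Psi(x)f(x/\ell)$. The Riemann–Lebesgue averaging lemma gives

$$
\|J_\ell f\|\to\|f\|_{L^2([0,1]^N)}. \tag{9}
$$

A pulse acts on $J_\ell f$ exactly by acting on $f$. For a flight of rational duration $t$, let $U_\ell$ be the evolution in space and $U$ the evolution of $N$ atoms on the ring. If $f=e^{2\pi in\cdot x}$, Galilean covariance gives

$$
(U_\ell J_\ell f)(x)=e^{-2\pi i|n|^2t}f(x/\ell)\,(U_\ell\Psi)(x-2\ell tn).
$$

The last factor tends to $\Psi$ in norm. Thus $\|U_\ell J_\ell f-J_\ell Uf\|\to0$ for trigonometric polynomials.

For general bounded $f$, choose a trigonometric polynomial $g$ close to $f$ in $L^2$. Both $f-g$ and $U(f-g)$ are bounded, since $U$ is a finite combination of translations. Applying Eq. (9) to them extends the convergence to $f$. Induction over the pulses, starting from $f=1$, proves Eq. (8).

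Finally, shift all the stripe patterns by one uniformly random offset. Eq. (8) holds for each offset, and so for the average by dominated convergence. The exposure is now exactly $N$ times the sum of the illuminated fractions.

For $N=1$ this completes the proof of Eq. (3). For any $N$ and any state, including thermal and entangled states, the transmittance can be brought arbitrarily close to

$$
T(\kappa u/N)^N\le e^{-4\kappa u}. \tag{10}
$$

### 3.3 A fixed number of pulses

The trains above may be very long. For opaque pulses and unrestricted dynamics, we can also solve the problem at fixed $K\ge2$.

Let $P_k$ project onto $N_k\ge1$. Then $\varepsilon_k=\langle\Psi,P_k\Psi\rangle$ is the probability that pulse $k$ is scattered when sent alone. If $\sum\varepsilon_k\ge1$, commuting projectors already allow $TR=0$. We therefore assume $\sum\varepsilon_k<1$, with all $\varepsilon_k>0$.

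Write $s_k=\sqrt{\varepsilon_k}$ and $c_k=\sqrt{1-\varepsilon_k}$. For $i<j$, put $m=\sum_{i<k<j}\varepsilon_k$ and

$$
F_{ij}=\frac{c_ic_j-\sqrt{(m+\varepsilon_i)(m+\varepsilon_j)}}{1+m},\qquad
\lambda_{ij}=\frac{c_i+c_j\sqrt{(m+\varepsilon_i)/(m+\varepsilon_j)}}{1+m}.
$$

We have $F_{ij}>0$ because $m+\varepsilon_i+\varepsilon_j<1$. Call the pair $(i,j)$ *admissible* if, for every $k$ with $i<k<j$,

$$
(c_i-\lambda_{ij}L_k)^2\le c_k^2(1-\lambda_{ij}^2L_k),\qquad L_k=\varepsilon_{i+1}+\dots+\varepsilon_k .
$$

Neighboring indices always form an admissible pair. Over all states and projectors with the given $\varepsilon_k$,

$$
\boxed{\ \min TR=(1-\varepsilon_1)\min_{1=i_0<\dots<i_r=K}\ \prod_{l=1}^rF_{i_{l-1}i_l}^2,\ } \tag{11}
$$

*where all consecutive pairs in the chain must be admissible. The minimum is attained by one atom on three sites.*

**Reduction to real variables.** For $w\in\mathbb R^K$, define

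$$
a_k=1-\sum_{l\le k}s_lw_l,\qquad b_k=1-\sum_{l\le k}w_l^2 .
$$

Call $w$ feasible if

$$
a_k^2\le c_k^2b_k\qquad(k=1,\dots,K). \tag{12}
$$

The feasible set is compact and contains $w=s$. On it $\|w\|\le1$, and since $\|s\|<1$, every $a_k$ is positive.

Given a quantum train, set $w_k=\operatorname{Re}\langle P_k\Psi,\varphi_{k-1}\rangle/s_k$. Then $a_k=\operatorname{Re}\langle\Psi,\varphi_k\rangle$. Also $\|P_k\varphi_{k-1}\|^2\ge w_k^2$, so $\|\varphi_k\|^2\le b_k$. Since $P_k\varphi_k=0$, we have $a_k^2\le c_k^2\|\varphi_k\|^2$. Thus $w$ is feasible and $TR\ge a_K^2/c_K^2$.

Conversely, take a feasible $w$ and work in $\mathbb R^3$. Suppose $\langle\Psi,\varphi_{k-1}\rangle=a_{k-1}$ and $\|\varphi_{k-1}\|^2=b_{k-1}$. The matrix

$$
\begin{pmatrix}1&s_k&w_k\\ s_k&1&a_{k-1}\\ w_k&a_{k-1}&b_{k-1}\end{pmatrix}
\quad\text{has Schur complement}\quad
\begin{pmatrix}c_k^2&a_k\\ a_k&b_k\end{pmatrix}.
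$$

By Eq. (12) it is positive semidefinite. It is therefore the Gram matrix of $(e_k,\Psi,\varphi_{k-1})$ for some unit vector $e_k\in\mathbb R^3$. Taking $P_k=|e_k\rangle\langle e_k|$ continues the induction and gives $TR=b_K$. Physically, one site is illuminated, and tunneling between pulses rotates $e_k$ onto that site.

Now let $w$ minimize $a_K$ over the feasible set. Constraint $K$ is an equality, for otherwise we could increase $w_K$. Hence $\min TR=a_K^2/c_K^2=b_K$.

**Shape of the minimizer.** Constraint 1 reads $(w_1-s_1)^2\le0$, so it is also an equality, and $b_1=1-\varepsilon_1$. Let $i<j$ be consecutive indices at which equality holds.

The block $(w_{i+1},\dots,w_j)$ must locally minimize $a_j$ subject to constraint $j$ alone. Otherwise a small change would replace $a_j$ by $\rho a_j$, with $0<\rho<1$, while preserving the strict constraints between $i$ and $j$. The new $b_j$ would be at least $\rho^2b_j$. Multiplying all later $w_k$ by $\rho$ would then give $a_k'=\rho a_k$ and $b_k'\ge\rho^2b_k$ for $k\ge j$. This would be a feasible point with smaller $a_K$.

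Constraint $j$ defines an ellipsoid, so the local minimum is global and unique. A component of the block orthogonal to $(s_{i+1},\dots,s_j)$ lowers $b_j$ without changing $a_j$, so it must vanish. Therefore $w_k=\lambda\sqrt{b_i}\,s_k$ on the block, where $\lambda$ is the larger root of

$$
(c_i-\lambda L_j)^2=c_j^2(1-\lambda^2L_j).
$$

This root is $\lambda_{ij}$. Substitution gives $a_j=c_j\sqrt{b_i}\,F_{ij}$ and $b_j=b_iF_{ij}^2$. The intermediate constraints say precisely that $(i,j)$ is admissible.

The minimum thus equals one of the products in Eq. (11). Conversely, the same block formula turns any admissible chain into a feasible $w$ whose $b_K$ is the corresponding product. This proves Eq. (11).

**Comparison with the best earlier bound.** The refined inequality in Sec. 3.3 of [12] is

$$
1-c_K\sqrt{TR}\le\varepsilon_1+\sqrt{(1-TR-\varepsilon_1)\textstyle\sum_{k>1}\varepsilon_k}.
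$$

Solving it gives $TR\ge(1-\varepsilon_1)F_{1K}^2$. This is the value obtained by keeping only the first and last constraints in Eq. (12). That relaxed problem has a unique minimizer. The earlier bound is therefore attained exactly when $(1,K)$ is admissible, and Eq. (11) is strictly stronger otherwise.

For example, for $\varepsilon=(0.02,0.5,0.02)$ the earlier bound is about $0.092$. The true minimum is $0.98\cdot0.6^4\approx0.127$.

If all $\varepsilon_k$ equal $\varepsilon$, then $(1,K)$ is admissible. Indeed, the right side minus the left side of the admissibility condition is concave in $L_k$ and vanishes at $0$ and at $(K-1)\varepsilon$. In this case

$$
\min TR=(1-\varepsilon)\left(\frac{1-K\varepsilon}{1+(K-2)\varepsilon}\right)^2. \tag{13}
$$

## 4. Contact pilot-wave contradiction

The picture targeted in [4] makes the balls alone responsible for interactions, while the wave only guides them. We formalize it as a *contact model*, defined by two assumptions.

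- **(a)** A pulse whose tunnel contains no ball is not scattered.
- **(b)** Until a pulse first meets a ball, the paths of the balls have the same distribution as in the dark, whichever train is chosen.

The guidance law may be nonlocal, stochastic or discontinuous. The balls may be correlated and need not follow the Born distribution. After the first encounter, anything may happen.

By (a), $TR$ is at least the probability that all tunnels are empty. By (b), this probability can be computed in the dark. With a common random offset, a stripe pattern of illuminated fraction $h_k$ contains on average $Nh_k$ balls, wherever they are. The classical union bound gives

$$
TR_{\rm contact}\ge1-N\sum_kh_k=1-u. \tag{14}
$$

The right side depends only on the number of atoms and the geometry. For the three-site test, assume that an opaque pulse is always scattered by a ball in its tunnel. The same argument then gives $TR\ge1-\sum\varepsilon_k$, with each $\varepsilon_k$ measured separately.

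Eq. (3) settles when quantum mechanics can contradict Eq. (14). We have $T(v)\ge1-4v$, with equality to first order at $v=0$. Hence **a violation is possible if and only if $\kappa>1/4$**. For pure absorption, $0\le\tau<1$, this condition is $G>16/25$.

At $u=1/\kappa<1$ the violation approaches $1-1/\kappa$, which tends to 1 as $\tau\to-1$ along the real axis. In that regime the pulses act much like the sign flips of Grover's search. Eq. (10) shows that a violation persists for any number of atoms whenever $\kappa>1/4$.

Two pulses are already enough. Illuminate the same fifth of each period twice with opaque pulses, a time $2t_0/5$ apart. The diagonal entry of $W_5^2$ is

$$
\tfrac15\Big(1+4\cos\tfrac{4\pi}5\Big)=-\tfrac1{\sqrt5}.
$$

The first pulse leaves the wave $1-1_V$, so the second meets the amplitude $1+1/\sqrt5$. For one atom on the ring, or in the limit of Eq. (8),

$$
TR=1-\frac15-\frac15\Big(1+\frac1{\sqrt5}\Big)^2=\frac{14-2\sqrt5}{25}.
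$$

The table collects several one-atom predictions.

| Arrangement | $u$ | Contact models | Quantum mechanics |
|---|---|---|---|
| Two opaque pulses, free flight | $2/5$ | $\ge60\%$ | $38.1\%$ |
| Four opaque pulses, three sites, Eq. (13) | $2/5$ | $\ge60\%$ | $22.5\%$ |
| Long opaque train, free flight | $1/3$ | $\ge2/3$ | $\to1/4$ |
| Long train with $\tau=-0.9$, free flight | $1/19$ | $\ge18/19$ | $\to0$ |

The last three gaps exceed the largest value, $1/e$, claimed in [4]. Applying the product rule (2) to each pulse with undisturbed wave functions also gives at least $1-u$. A violation would therefore exclude that extension of the smeared gas model as well.

Assumption (b) cannot be dropped. Consider a model in which the balls are distributed before each pulse according to the normalized $|\varphi_{k-1}|^2$. Each ball in the tunnel scatters with probability $G$, and if none does, the guiding wave becomes $\varphi_k$. This model satisfies (a). By Eq. (1), its conditional transmittances are $\|\varphi_k\|^2/\|\varphi_{k-1}\|^2$, so it reproduces every quantum value.

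The de Broglie–Bohm theory in equilibrium [1,2] escapes in the same way: light changes the guiding wave even where no particle is present. Robens et al. [7] make the corresponding observation about their experiment.

These results are theoretical and assume ideal pulses with strong coupling to each atom. The trains that approach Eq. (3) use very fine patterns and precise timing, so the short trains are the natural experimental candidates. As in any test of the Leggett–Garg type, an experiment would have to control stray light outside the tunnels.

## 5. Summary

A single transmittance measurement gives the same result for guided balls and for a smeared gas. A train of pulses separates quantum mechanics from every contact pilot-wave model, whatever its guidance law or particle distribution.

We found the exact quantum limit of this test for every exposure and every transmission amplitude, Eq. (3), and proved that a free atom in any state approaches it. A contradiction is possible exactly when $\kappa>1/4$, and it can approach all-or-nothing. For a fixed number of opaque pulses, Eq. (11) gives the optimal quantum union bound. Any particle interpretation that reproduces these predictions must let light affect the gas even when it meets no particle.
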